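\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Braid group action and horizontal--vertical duality for twisted quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
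\maketitle

\begin{abstract}
In this paper, we prove that the quantum toroidal algebra of a reduced elliptic root system of rank at least two does not depend on the marking used in its Drinfeld presentation. This extends the horizontal--vertical symmetry of Miki and Laurie to the twisted affine types of rank at least two, where it becomes a duality between two different affinizations. For these types we also obtain an action of a central extension of the congruence group $\Gamma_0(r)$, and a tensor product on category $\mathcal O$. The proof uses the braid group action to pass to a presentation involving only quantum groups of finite type and rank at most two.
\end{abstract}

\section{Introduction}

A quantum affine algebra can be presented by Chevalley generators or by Drinfeld's currents (\cite{Dr}). Beck (\cite{B}) and Damiani (\cite{Da1,Da2}) identified the two presentations by means of Lusztig's braid group action (\cite{Lu}). Imposing the current relations for the Cartan matrix of an affine Lie algebra $\g$ gives the quantum toroidal algebra $U_q(\g_{\rm tor})$ (\cite{GKV,H}). It is generated by a horizontal and a vertical quantum affine algebra, which its defining relations treat very differently.

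In type $A$, Miki (\cite{M1,M2}) found an automorphism exchanging the two. It has become a basic tool of the subject, as has the $SL_2(\Z)$-symmetry in type $\mathfrak{gl}_1$ (\cite{BS}). Laurie constructed a double affine braid group action in untwisted and twisted types (\cite{La1}). He deduced a horizontal--vertical anti-involution, first in the simply laced types and then in all untwisted types (\cite{La2}). In the untwisted types he also obtained an action of $\widetilde{SL}_2(\Z)$ and a tensor product of integrable modules.

The twisted types have remained open. Laurie expects his constructions to exist for them (\cite[Section 1.1]{La2}), and Ion--Sahi (\cite{IS}) established the corresponding congruence group action on the braid groups. One difficulty is that the horizontal and vertical algebras now have different types. A duality should therefore take values in another algebra, given by twisted current relations. Algebras of that kind were introduced by Chen--Jing--Kong--Tan (\cite{CJKT}) to quantize extended affine Lie algebras; see also Negu\c{t}--Wang (\cite{NW}).

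Our objective is to settle this problem in rank at least two. We work with any reduced elliptic root system $R$ in the sense of Saito (\cite{Sa}). Each primitive null vector $\delta$, called a marking, gives a Drinfeld presentation $\U_q(R,\delta)$. We prove that all markings give the same algebra. The duality, the congruence group action and the tensor product for twisted $\g$ follow. The proof is uniform in the type, and for untwisted $\g$ it recovers the symmetries of Miki and Laurie. The rank one types $A_1^{(1)}$ and $A_2^{(2)}$ are not treated.

The strategy resembles that of Wu--Lin--Zhang (\cite{WLZ}). To compare two presentations of a quantum affine superalgebra, they define root vectors by braid operators between the algebras of different Dynkin diagrams, and they pass through a `minimal presentation' in the style of Levendorskii (\cite{Le}). Finite presentations are also central to \cite{M1,La1}. Here we keep the root vectors of all bases at once, as sections of a local system on the complement of a hyperplane arrangement. The minimal presentation then has only relations of finite type and rank at most two, and it makes no reference to a marking. The corresponding topological description of braid groups is due to Deligne, Salvetti and van der Lek (\cite{De,Sal,vdL}), and it underlies Cherednik's modular action (\cite{Ch}). We also use the locally finite part of the adjoint action, as in Joseph--Letzter (\cite{JL}).

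Section 2 fixes notation for elliptic root systems. Section 3 defines the algebras and states the main results. Section 4 studies the braid group action. Section 5 introduces the minimal presentation and proves the main results. One explicit braid computation is placed in the Appendix.

\section{Preliminaries}

Let $F$ be a real vector space of dimension $n+2$ with a positive semidefinite form whose radical $N$ has dimension $2$. An \emph{elliptic root system} of rank $n$ is an irreducible subset $R\subset F\setminus N$ such that $Q=\Z R$ is a lattice of full rank, $s_\beta R=R$, and $\langle\alpha,\beta^\vee\rangle\in\Z$ for $\alpha,\beta\in R$. We assume that $R$ is reduced and $n\geqslant2$, and we scale the form so that $(\alpha,\alpha)\in2\Z$.

We recall some facts from \cite{Sa}. The image of $R$ in $F/N$ is finite. The lattice $\Lambda=Q\cap N$ has rank $2$, and $R+m\Lambda=R$ for some $m\geqslant1$. For a \emph{marking}, that is, a primitive $\delta\in\Lambda$, the image of $R$ in $F/\R\delta$ is an irreducible affine root system, possibly non-reduced.

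For an $\R$-linear isomorphism $\iota:N\to\C$, put
\[
E_\iota=\{x\in\operatorname{Hom}_\R(F,\C)\mid x|_N=\iota\},\qquad H_\alpha=\{x\in E_\iota\mid x(\alpha)=0\}.
\]
The hyperplanes $H_\alpha$ form a locally finite arrangement, with complement $E_\iota^\circ$. For $y\in E_\iota$, the set $R_y=\{\alpha\in R\mid y(\alpha)=0\}$ is a finite root system, because $\iota$ is injective. Put $H_\alpha^\circ=\{y\mid R_y=\{\pm\alpha\}\}$.

Suppose that $\iota(\delta)>0$. Then $\im x$ runs over an affine space of dimension $n$. The walls $\im x(\alpha)=0$ cut it into simplices, called \emph{alcoves}. For a relatively open face $P$, let $R_P$ be the set of roots whose walls contain $P$. Let $\Omega_P$ be the set of $x$ such that $\im x$ lies in the open star of $P$. This set is convex, and $H_\alpha$ meets it only if $\alpha\in R_P$. For an alcove $C$, we have $\Omega_C=\{x\mid\im x\in C\}\subset E_\iota^\circ$.

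Index the facets of $C$ by $I=\{0,\ldots,n\}$. For $J\subsetneq I$, let $P_J$ be the corresponding face of codimension $|J|$, and write $R_J=R_{P_J}$. Call $i\neq j$ \emph{adjacent} if $R_i$ and $R_j$ are not orthogonal. This makes $I$ a connected graph. For connected $J$, the set $R_J$ is an affine real root system with $|J|+1$ simple roots, whose null root is a positive multiple of $\delta$. In particular, $R_i$ has type $A_1^{(1)}$ or $A_2^{(2)}$. Its shortest roots that are positive on $C$ form a set
\[
\Pi_i=\Pi_i(C)=\alpha_i+\Z p_i\delta,\qquad p_i>0.
\]
Put $\Pi(C)=\bigcup_i\Pi_i$.

Any roots $\alpha_j\in\Pi_j$ $(j\in J)$ form a base of the finite part of $R_J$ at a special vertex. Adding one root gives a base $\Sigma_J$ of $R_J$; in type $A_{2l}^{(2)}$ the added root is the longest. For disconnected $J$, take the union over the components. We call these bases \emph{standard} for $C$. The Weyl group of $R_P$ is transitive on bases, so every base of $R_P$ is standard for some alcove having $P$ as a face.

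The subsystems $S=R_y$ and $S=R_P$ will be called \emph{real}. For them the walls $\re x(\alpha)=0$, $\alpha\in S$, form a Coxeter arrangement. Its chambers are
\[
D_\Sigma=\{x\mid\re x(\alpha)>0\text{ for all }\alpha\in\Sigma\},\qquad\Sigma\text{ a base of }S.
\]

We shall use the following consequence of general position.

\medskip\noindent
(E) Let $M$ be open in a real affine space, and let $Z$ be a locally finite union of affine subspaces of codimension at least $2$. Sections and morphisms of local systems on $M$ extend uniquely from $M\setminus Z$. A local system on $M\setminus Z$ extends to $M$ if its monodromy is trivial around the generic points of the subspaces of codimension $2$.

\section{Quantum toroidal algebras for elliptic root systems}

All algebras are over $\C(q)$. Put $q_\alpha=q^{(\alpha,\alpha)/2}$, and write $u^{(s)}$ for divided powers.

\subsection{Drinfeld--Jimbo presentation $U_\Sigma$}

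\begin{definition}
Let $\Sigma\subset R$ be a finite set whose distinct elements have non-positive inner products. The algebra $U_\Sigma$ is generated by $e_\alpha,f_\alpha$ $(\alpha\in\Sigma)$ and $K_\mu$ $(\mu\in Q)$, subject to
\begin{gather}
K_0=1,\quad K_\mu K_\nu=K_{\mu+\nu},\quad K_\mu e_\alpha K_{-\mu}=q^{(\mu,\alpha)}e_\alpha,\quad K_\mu f_\alpha K_{-\mu}=q^{-(\mu,\alpha)}f_\alpha,\label{K}\\
[e_\alpha,f_\beta]=\delta_{\alpha\beta}\frac{K_\alpha-K_{-\alpha}}{q_\alpha-q_\alpha^{-1}},\qquad
\sum_{s+t=1-\langle\alpha,\beta^\vee\rangle}(-1)^s u_\beta^{(t)}u_\alpha u_\beta^{(s)}=0,\notag
\end{gather}
where $\alpha\neq\beta$ and $u\in\{e,f\}$ in the last relation.
\end{definition}

This algebra has two gradings. The \emph{weights} of $e_\alpha,f_\alpha,K_\mu$ are $\alpha,-\alpha,0\in Q$. Their \emph{parities} are $0,\alpha,\mu\in Q/2Q$. An isometry $w$ of $R$ induces a relabelling $w:U_\Sigma\to U_{w\Sigma}$.

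For $\beta\in\Sigma$, let $T_\beta$ be Lusztig's automorphism $T''_{\beta,1}$:
\begin{gather*}
T_\beta(K_\mu)=K_{s_\beta\mu},\qquad T_\beta(e_\beta)=-f_\beta K_\beta,\qquad T_\beta(f_\beta)=-K_{-\beta}e_\beta,\\
T_\beta(e_\alpha)=\sum(-1)^sq_\beta^{-s}e_\beta^{(t)}e_\alpha e_\beta^{(s)},\qquad
T_\beta(f_\alpha)=\sum(-1)^sq_\beta^{s}f_\beta^{(s)}f_\alpha f_\beta^{(t)},
\end{gather*}
with $\alpha\neq\beta$ and $s+t=-\langle\alpha,\beta^\vee\rangle$. It acts on both gradings by $s_\beta$. By \cite[Chapters 37, 39]{Lu}, these automorphisms satisfy the braid relations, and
\begin{equation}\label{ribbon}
T_w(e_\alpha)=e_{w\alpha},\quad T_w(f_\alpha)=f_{w\alpha}\qquad\text{if }\alpha,w\alpha\in\Sigma.
\end{equation}
The anti-automorphism $\sigma$ fixing $e_\alpha,f_\alpha$ and inverting $K_\mu$ satisfies $\sigma T_\beta\sigma=T_\beta^{-1}$.

Let $J$ be connected and let $\Sigma_J$ be standard. Let $t_j$ be the translation $\alpha_k\mapsto\alpha_k-\delta_{jk}p_j\delta$ in the extended affine Weyl group of $R_J$. The \emph{Drinfeld generators} of $U_{\Sigma_J}$ are
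\begin{equation}\label{DG}
e_{\alpha_j+rp_j\delta}=T_{t_j}^{-r}(e_{\alpha_j}),\qquad f_{\alpha_j+rp_j\delta}=T_{t_j}^{-r}(f_{\alpha_j})\qquad(j\in J,\ r\in\Z).
\end{equation}
They are computed in the subalgebra $U'_{\Sigma_J}$ generated by $e_\alpha,f_\alpha,K_{\pm\alpha}$ $(\alpha\in\Sigma_J)$. Note that $e_\beta$ has parity $0$ and $f_\beta$ has parity $\beta$.

\begin{theorem}[\cite{B,Da1,Da2}]\label{BD}
For suitable alternating signs $o(j)$, the elements $o(j)^re_{\alpha_j+rp_j\delta}$ and $o(j)^rf_{\alpha_j-rp_j\delta}$, together with the $K_{\pm\alpha}$, generate $U'_{\Sigma_J}$. A complete set of relations is given by Drinfeld's current relations for the type of $R_J$, twisted or untwisted. Each of these involves at most two indices.
\end{theorem}

The operators in \cite{B,Da2} are conjugate to ours by $e\mapsto-e$, $f\mapsto-f$, which does not affect the statement. Comparing relations gives, for $i\in J$, a homomorphism $U_{\Sigma_i}\to U_{\Sigma_J}$ that is the identity on the Drinfeld generators and the $K_\mu$. The signs $o(j)$ are absorbed by a character of the weight grading.

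\subsection{Drinfeld presentation $\U_q(R,\delta)$}

\begin{definition}\label{def}
Let $\iota(\delta)>0$ and let $C$ be an alcove. The algebra $\U_C$ is generated by $e_\beta,f_\beta$ $(\beta\in\Pi(C))$ and $K_\mu$ $(\mu\in Q)$, subject to \eqref{K} and the following relations for $i\neq j$.

(D1) If $i,j$ are not adjacent, the generators labelled by $\Pi_i$ commute with those labelled by $\Pi_j$.

(D2) If $i,j$ are adjacent, the generators labelled by $\Pi_i\cup\Pi_j$ and the $K_\mu$ satisfy the relations that hold among the elements \eqref{DG} and the $K_\mu$ in $U_{\Sigma_{ij}}$.
\end{definition}

By Theorem \ref{BD}, (D2) amounts to Drinfeld's current relations for the pair $i,j$. Lemma \ref{drin} will show that it does not depend on the choice of standard base. The algebra $\U_C$ is graded by weight and parity. For a standard base $\Sigma$ of $R_J$ with $|J|\leqslant2$, there is a graded homomorphism
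\[
\kappa:U_\Sigma\to\U_C
\]
that is the identity on Drinfeld generators. The Weyl group of $R$ identifies the algebras of different alcoves by relabelling. We fix an orientation of $N$, and write $\U_q(R,\delta)$ for $\U_C$ when $\iota$ preserves it.

\begin{example}\label{ex}
Let $\g$ be an affine Lie algebra of rank $n\geqslant2$ with Cartan matrix $(a_{ij})$. We exclude $A_{2l}^{(1)}$, whose diagram has no alternating signs. Let $\Delta$ be the set of real roots, $\delta_1$ the null root, and $\Sigma_h=\{\alpha_0,\ldots,\alpha_n\}$ the simple roots. The node $0$ is the usual one, except that $\alpha_0$ is the longest root in type $A_{2n}^{(2)}$. Put
\[
R=\Delta+\Z\delta_2,\qquad\iota(\delta_2)=1,\qquad\iota(\delta_1)=\sqrt{-1},
\]
and let $C$ be the alcove on which $\Sigma_h$ is positive.

Each $R_{ij}$ is untwisted. By Theorem \ref{BD}, $\U:=\U_C$ is therefore the quantum toroidal algebra $U_q(\g_{\rm tor})$ of \cite{H,La1}. Explicitly, it has generators $x_{i,r}^\pm$, $h_{i,r}$, $k_i=K_{\alpha_i}$ and $c=K_{\delta_2}$. The relations are \eqref{K}, $[k_i,h_{j,r}]=[c,h_{j,r}]=0$, the symmetrized Serre relations, and
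\begin{gather*}
[h_{i,r},h_{j,s}]=\delta_{r,-s}\frac{[ra_{ij}]_{q_i}}{r}\frac{c^r-c^{-r}}{q_j-q_j^{-1}},\qquad
[h_{i,r},x_{j,s}^\pm]=\pm\frac{[ra_{ij}]_{q_i}}{r}c^{(r\mp|r|)/2}x_{j,r+s}^\pm,\\
[x_{i,r+1}^\pm,x_{j,s}^\pm]_{q_i^{\pm a_{ij}}}+[x_{j,s+1}^\pm,x_{i,r}^\pm]_{q_i^{\pm a_{ij}}}=0,
\end{gather*}
\begin{equation}\label{phi}
[x_{i,r}^+,x_{j,s}^-]=\delta_{ij}\frac{c^{-s}\phi_{i,r+s}^+-c^{-r}\phi_{i,r+s}^-}{q_i-q_i^{-1}}.
\end{equation}
Here $q_i=q_{\alpha_i}$ and $\sum_{r\geqslant0}\phi^\pm_{i,\pm r}z^r=k_i^{\pm1}\exp\big(\pm(q_i-q_i^{-1})\sum_{r>0}h_{i,\pm r}z^r\big)$.

Let $\theta$ be the highest root of the finite root system with base $\alpha_1,\ldots,\alpha_n$. Put $\Sigma_v=\{\delta_2-\theta,\alpha_1,\ldots,\alpha_n\}$. The horizontal homomorphism $h:U_{\Sigma_h}\to\U$ is the identity on Chevalley generators. The vertical homomorphism $v:U_{\Sigma_v}\to\U$ is the identity on Drinfeld generators.

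Now take the marking $\delta_1$, with $\iota'(\delta_1)=1$ and $\iota'(\delta_2)=\sqrt{-1}$. Let $P'$ be the vertex at which $\alpha_1,\ldots,\alpha_n$ vanish. Let $C'$ be the alcove at $P'$ on which they are positive, and put $\U^\vee=\U_{C'}$. Since $R_{P'}=\Delta$, the vertical homomorphism of $\U^\vee$ is $v^\vee:U_{\Sigma_h}\to\U^\vee$. Outside type $A_{2n}^{(2)}$, the walls of $C'$ are those of $\Sigma_v$, so its horizontal homomorphism is $h^\vee:U_{\Sigma_v}\to\U^\vee$.

If $\g$ has twisted type $X_l^{(r)}$, then $\U^\vee$ is given by Drinfeld's \emph{twisted} relations for the diagram $X_l^{(1)}$ and an automorphism of order $r$ fixing the node $0$. Compare \cite{CJKT}, where such relations are studied over $\C[[\hbar]]$.
\end{example}

For general $R$, choose $\alpha_j\in\Pi_j$ for $1\leqslant j\leqslant n$, and let $F_0$ be their span, so that $F=F_0\oplus N$. Put
\[
\Gamma=\{\gamma\in SL(\Lambda)\mid \operatorname{id}_{F_0}\oplus\gamma\text{ preserves }R\}.
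\]
Let $\widetilde\Gamma$ be its preimage in the universal cover of $GL^+(N)$. In Example \ref{ex} with $\g$ of type $X_l^{(r)}$, the group $\Gamma$ is the stabilizer of $r\Z\delta_1+\Z\delta_2$, so $\Gamma\cong\Gamma_0(r)$.

We can now state the main results.

\begin{theorem}\label{main}
Let $R$ be a reduced elliptic root system of rank at least two.

(a) For any markings $\delta,\delta'$, there is an isomorphism $\U_q(R,\delta)\cong\U_q(R,\delta')$ that preserves weights and fixes every $K_\mu$.

(b) The group $\widetilde\Gamma$ acts on $\U_q(R,\delta)$ by automorphisms fixing $e_{\alpha_j},f_{\alpha_j}$ for $1\leqslant j\leqslant n$. A lift of $\gamma$ acts on the weights, and on the labels of the $K_\mu$, by $\operatorname{id}_{F_0}\oplus\gamma$.
\end{theorem}

\begin{theorem}\label{dual}
In Example \ref{ex} there is an anti-isomorphism $\psi:U_q(\g_{\rm tor})\to\U^\vee$ with $\psi\circ h=v^\vee\circ\sigma$. Outside type $A_{2n}^{(2)}$, it also satisfies $\psi\circ v=h^\vee\circ\sigma$.
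\end{theorem}

In type $A_{2n}^{(2)}$ the alcove $C'$ is smaller than the alcove of $\Sigma_v$, so the second identity has no meaning. In all types, the isometry $\delta_2\mapsto-\delta_2$ identifies $\U^\vee$ with $\U_q(R,\delta_1)$. Thus Theorem \ref{main} also gives an isomorphism $U_q(\g_{\rm tor})\cong\U^\vee$.

Let $\mathcal O$ be the category of $U_q(\g_{\rm tor})$-modules graded by the integral weights $\lambda$ of $\g$, with the following properties. The weight spaces are finite-dimensional, and the weights lie in finitely many cones $\lambda-\Z_{\geqslant0}\Sigma_h$. For $\beta\in\Z\Sigma_h$, elements of weight $\beta+r\delta_2$ shift weights by $\beta$, and $K_{\beta+r\delta_2}$ acts on the $\lambda$-weight space by $q^{(\beta,\lambda)}$.

\begin{corollary}\label{tensor}
The category $\mathcal O$ has a monoidal structure given by the tensor product of the underlying graded spaces. The modules that are integrable for the horizontal algebra form a monoidal subcategory.
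\end{corollary}

Section 5 contains the proofs.

\section{Braid group action on root vectors}

\subsection{Local systems of quantum groups}

Let $\A$ be a local system on the complement of some of the hyperplanes, including $H_\alpha$. At a point $y\in H_\alpha$ lying on none of the others, consider the flat sections of $\A$ over a small half-ball $\re x(\alpha)>0$ centred at $y$. As $y$ varies, these form a local system. We call its sections \emph{$\alpha$-sections} of $\A$.

Let $S$ be a real subsystem. On $D_\Sigma$ take the constant sheaf $U_\Sigma$. For $\beta\in\Sigma$, the hyperplane $H_\beta$ cuts the wall between $D_\Sigma$ and $D_{s_\beta\Sigma}$ into two halves. Glue across them by
\begin{equation}\label{glue}
U_{s_\beta\Sigma}\to U_\Sigma,\qquad
\begin{cases}T_\beta\circ s_\beta&\text{where }\im x(\beta)<0,\\ T_\beta^{-1}\circ s_\beta&\text{where }\im x(\beta)>0.\end{cases}
\end{equation}
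This rule is unchanged on replacing $(\Sigma,\beta)$ by $(s_\beta\Sigma,-\beta)$. It preserves weights and the $K_\mu$.

\begin{lemma}\label{LS}
The rule \eqref{glue} defines a local system of algebras $\LL_S$ on the complement of $\bigcup_{\alpha\in S}H_\alpha$. For each $\alpha\in S$, the generators $e_\alpha,f_\alpha$ of the algebras $U_\Sigma$ with $\Sigma\ni\alpha$ extend to $\alpha$-sections of $\LL_S$.
\end{lemma}

\begin{proof}
Let $z$ be a point of the complement lying on a face of codimension $2$ of the real arrangement. The roots whose walls contain $z$ form a finite system $S'$ of rank $2$. It has a unique base $\{\alpha,\beta\}$ on which $\im z$ is negative. Start in the corresponding chamber at $z$, and go around $z$ to the opposite chamber in either direction. Each crossing uses the first line of \eqref{glue}. The two results are $T_\alpha T_\beta\cdots$ and $T_\beta T_\alpha\cdots$, composed with the same relabelling. They agree by the braid relation, so (E) gives $\LL_S$.

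Next let $y\in H_\alpha$ lie on such a face and on no other hyperplane of $S$. The half-ball at $y$ meets a gallery of chambers, whose two ends correspond to bases $\{\alpha,\beta\}$ and $\{\alpha,\beta'\}$ of $S'$. The numbers $\im y(\beta)$ and $\im y(\beta')$ have opposite signs, say $\im y(\beta)<0$. The walls crossed from the first end belong to roots $a\alpha+b\beta$ with $b>0$, on which $\im y$ is negative. So the transport is $T_w\circ w^{-1}$, where $w$ carries the first base to the second. It fixes $e_\alpha$ and $f_\alpha$ by \eqref{ribbon}. The remaining faces have codimension at least $2$ in $H_\alpha$, and (E) applies.
\end{proof}

We call these sections \emph{root vectors}. For $\beta\in\Pi_j(C)$, the points $y\in H_\beta$ with $\im y\in P_j$ form a convex subset of $H_\beta^\circ$. The half-ball at such a point meets $\Omega_C$. Hence a $\beta$-section determines a section over $\Omega_C$, which we call its \emph{value on $C$}.

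\begin{lemma}\label{drin}
Let $J$ be connected and let $\Sigma=\Sigma_J$ be standard for $C$. Identify $\LL_{R_J}(\Omega_C)$ with $U_\Sigma$ over $\Omega_C\cap D_\Sigma$. For $j\in J$ and $\beta\in\Pi_j$, the values on $C$ of the root vectors $e_\beta,f_\beta$ are the Drinfeld generators \eqref{DG}.
\end{lemma}

\begin{proof}
Put $t=t_j$. A minimal gallery from $D_\Sigma$ to $D_{t\Sigma}$ crosses the walls of the $\Sigma$-positive roots $\gamma$ for which $t^{-1}\gamma$ is $\Sigma$-negative. Write $\gamma=\sum_kc_k\alpha_k+c\delta$. Then $t^{-1}\gamma=\gamma+c_jp_j\delta$, so $c_j<0$. Hence all $c_k\leqslant0$, and $\im x(\gamma)<0$ on $\Omega_C$.

By \eqref{glue}, transport inside $\Omega_C$ therefore sends the generator $e_{t\alpha}$ of $U_{t\Sigma}$ to $T_t(e_\alpha)$, for all $\alpha\in\Sigma$. The same holds from $t^{r+1}\Sigma$ to $t^r\Sigma$, and for the generators $f$. Since $\beta=t^r\alpha_j$ belongs to $t^r\Sigma$ for some $r\in\Z$, the claim follows.
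\end{proof}

In type $A_2^{(2)}$ we also need the long roots.

\begin{lemma}\label{long}
Let $R_i$ have type $A_2^{(2)}$, let $\alpha\in\Pi_i$, and put $p=p_i$ and $\gamma=p\delta-2\alpha$. Let $J\ni i$ with $|J|\leqslant2$. Continue the root vectors $e_\gamma,f_\gamma$ of $\LL_{R_J}$ to $\Omega_C$ through the convex set $\Omega_{P_i}\cap D_{\{\alpha,\gamma\}}$. The results are expressions in the $K_\mu$ and the Drinfeld generators of index $i$ that do not depend on $J$.
\end{lemma}

This is proved in the Appendix.

\subsection{Braid group action on $\U_C$}

\begin{lemma}\label{ext}
Let $A$ be a $Q/2Q$-graded algebra and let $\beta\in R$. Let $\kappa_\Sigma:U_\Sigma\to A$ be a family of graded homomorphisms, each with $\beta\in\Sigma$. Suppose that they agree on $e_\beta$, $f_\beta$ and all $K_\mu$, and that their images generate $A$. Then $A$ has a unique automorphism $T_\beta$ with $T_\beta\kappa_\Sigma=\kappa_\Sigma T_\beta$ for all $\Sigma$.
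\end{lemma}

\begin{proof}
Write $e,f,K$ for $e_\beta,f_\beta,K_\beta$. The corresponding algebra $\mathbf u=U_{q_\beta}(\mathfrak{sl}_2)$ acts on $A$ by
\[
e\cdot u=eu-KuK^{-1}e,\qquad f\cdot u=(fu-uf)K,\qquad K\cdot u=KuK^{-1}.
\]
Let $A^{\rm ev}$ be the sum of the components of parity $\mu$ with $\langle\mu,\beta^\vee\rangle$ even. Let $B$ be its locally finite part, which is a $\mathbf u$-module algebra. The algebra $A^{\rm ev}$ is generated by $K$ and the elements
\begin{equation}\label{gens}
K^{-1},\quad eK^{-1},\quad f,\quad e_\alpha,\quad f_\alpha K_\alpha\ \ (\alpha\in\Sigma\setminus\{\beta\}),\quad K_\mu\ \ (\mu\perp\beta).
\end{equation}
These lie in $B$: the first three by direct computation, the next two by the Serre relations, and the last because they are invariant. Hence $A^{\rm ev}=\bigcup_{m\geqslant0}BK^m$ is the localization of $B$ at the normal element $K^{-1}$.

Let $\mathbf T$ be Lusztig's operator on integrable $\mathbf u$-modules. By \cite[Proposition 5.3.4]{Lu}, it acts on a tensor product as $\sum_m(a_m\otimes b_m)(\mathbf T\otimes\mathbf T)$. Here $a_m,b_m\in\mathbf u$, and each vector is killed by almost all $a_m$. For $u\in B$, put
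\[
\tilde\tau(u)=\sum_m(a_m\cdot\mathbf Tu)\,b_m\in B\#\mathbf u.
\]
Let $M$ be a module over the smash product $B\#\mathbf u$ that is integrable over $\mathbf u$. The action map $B\otimes M\to M$ is $\mathbf u$-linear, so
\begin{equation}\label{conj}
\mathbf Tu\mathbf T^{-1}=\tilde\tau(u)\quad\text{on }M.
\end{equation}
The modules $B\otimes V$, with $V$ finite-dimensional of type $1$, are jointly faithful over $B\#\mathbf u$, as one sees on the vectors $1\otimes v$. So $\tilde\tau$ is multiplicative. Composing with $B\#\mathbf u\to A$ gives a homomorphism $\tau:B\to A$.

We claim that $\tau$ agrees with $T_\beta$ on \eqref{gens}. The elements $K_\mu$ with $\mu\perp\beta$ commute with $\mathbf u$, so they are fixed by \eqref{conj}. The others come from locally finite elements of Lusztig's quantum group for the Cartan matrix of $\Sigma$ and a regular root datum. That algebra acts faithfully on its integrable modules, and $T_\beta$ is conjugation by $\mathbf T$ on them (\cite[3.5.4, 37.1.2]{Lu}). So \eqref{conj} proves the claim there, and hence in $A$.

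In particular $\tau(K^{-1})=K$ is invertible, and $\tau$ extends to $A^{\rm ev}$. If some $\langle\nu,\beta^\vee\rangle$ is odd, then $A=A^{\rm ev}\oplus A^{\rm ev}K_\nu$, and we put $\tau(uK_\nu)=\tau(u)K_{s_\beta\nu}$. This is multiplicative, since $\tau(K_{2\nu})=K_{2s_\beta\nu}$ and $\tau\circ\operatorname{Ad}K_\nu=\operatorname{Ad}K_{s_\beta\nu}\circ\tau$ on generators. Now $\tau\kappa_\Sigma=\kappa_\Sigma T_\beta$. The same construction with $\mathbf T^{-1}$ gives the inverse. Uniqueness is clear.
\end{proof}

Apply the lemma to $\beta\in\Pi_i$ and the maps $\kappa:U_\Sigma\to\U_C$ with $\Sigma\ni\beta$ standard. It gives an automorphism $T_\beta$ of $\U_C$ that commutes with all these maps. By uniqueness, it is compatible with relabelling. For $U_q(\g_{\rm tor})$ these operators are due to Miki and Laurie (\cite{M1,La1}).

\begin{proposition}\label{braid}
For $i\neq j$, $\alpha\in\Pi_i$ and $\beta\in\Pi_j$, the automorphisms $T_\alpha,T_\beta$ of $\U_C$ satisfy the braid relation.
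\end{proposition}

\begin{proof}
The relation holds on the image of $U_{\Sigma_{ij}}$. Let $\gamma\in\Pi_k$ with $k\neq i,j$. Any two of $\alpha,\beta,\gamma$ lie in a standard base. So there is a graded homomorphism $U_{\{\alpha,\beta,\gamma\}}\to\U_C$. Adding it to the families in Lemma \ref{ext} shows that it commutes with $T_\alpha$ and $T_\beta$. Hence the relation holds on $e_\gamma$ and $f_\gamma$.
\end{proof}

\section{The proof of Theorems \ref{main} and \ref{dual}}

The following notion plays the role of a minimal presentation. It involves no marking.

\begin{definition}
A \emph{quantum system} on $E_\iota$ is a local system of algebras $\A$ on $E_\iota^\circ$, with global sections $K_\mu$ $(\mu\in Q)$ and $\alpha$-sections $e_\alpha,f_\alpha$ $(\alpha\in R)$, satisfying the following condition.

(L) If $R_y$ has rank at most $2$, then on a small ball around $y$ there is a homomorphism $\LL_{R_y}\to\A$ that preserves the $K_\mu$ and the root vectors.

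Morphisms of quantum systems preserve all the given sections.
\end{definition}

It suffices to check (L) on a dense subset of each stratum. Indeed, let $y'$ lie in a small ball around $y$, with $R_{y'}=R_y$. The complement of the hyperplanes in this ball is homotopy equivalent to their complement in a smaller ball around $y'$. So a homomorphism given near $y'$ extends, and it still preserves root vectors by flatness.

\subsection{The affine case}

\begin{proposition}\label{aff}
Let $\iota(\delta)>0$, and let $P=P_J$ with $J$ connected and $|J|\geqslant2$. For every quantum system $\A$, there is a unique homomorphism $\LL_{R_P}\to\A$ over $\Omega_P$ that preserves the $K_\mu$ and the root vectors.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a base of $R_P$ and let $\alpha\in\Sigma$. The points of $H_\alpha\cap\Omega_P$ in the interior of the corresponding wall of $D_\Sigma$ form a convex subset of $H_\alpha^\circ$. So the root vectors $e_\alpha,f_\alpha$ of $\A$ give sections over the convex set $D_\Sigma\cap\Omega_P$.

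The affine diagram $\Sigma$ is connected and has at least three nodes. Any two elements $\alpha,\beta\in\Sigma$ therefore generate a finite root system. Choose $y$ with $\im y\in P$, in the interior of the face of $D_\Sigma$ defined by $\alpha$ and $\beta$. Then $R_y$ has base $\{\alpha,\beta\}$. Condition (L) at $y$ gives the Drinfeld--Jimbo relations for this pair. We obtain homomorphisms $U_\Sigma\to\A(D_\Sigma\cap\Omega_P)$.

Each half-wall of $\beta$ meets $\Omega_P$ in a convex set, which has $y$ in its closure. Condition (L) at $y$ shows that transport in $\A$ across it is given by \eqref{glue} on the generators labelled by $s_\beta\alpha$ and $-\beta$. Since $\alpha$ is arbitrary, our homomorphisms are compatible with \eqref{glue}, and they extend by (E). They preserve root vectors on a dense subset of each hyperplane, hence everywhere. Uniqueness is clear.
\end{proof}

\subsection{The toroidal case}

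\begin{theorem}\label{init}
Let $\iota(\delta)>0$. The category of quantum systems on $E_\iota$ has an initial object $\LL_\iota$. For each alcove $C$ we have $\LL_\iota(\Omega_C)=\U_C$, and the generators of $\U_C$ are the $K_\mu$ and the values on $C$ of the root vectors.
\end{theorem}

\begin{proof}
(I) \emph{Gluing across a facet.} Take the constant sheaf $\U_C$ on each $\Omega_C$. By Lemma \ref{drin}, for a face $P$ of $C$ of codimension at most $2$, the map $\kappa$ is a homomorphism
\[
\kappa_P:\LL_{R_P}(\Omega_C)\to\U_C
\]
that is independent of the standard base.

Let $P_i$ be a facet. The connected components of $\{x\in E_\iota^\circ\mid\im x\in P_i\}$ will be called \emph{gates}. They are convex, and they correspond to the bases of $R_i$. Given a gate, choose a shortest root $\beta$ in its base. Name the two alcoves at $P_i$ as $C$ and $s_\beta C$, with $\beta\in\Pi_i(C)$. Glue across the gate by
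\begin{equation}\label{gate}
T_\beta\circ s_\beta:\U_{s_\beta C}\to\U_C.
\end{equation}

Let $P$ be $P_i$ or some $P_{ij}$, and let $\Sigma\ni\beta$ be a standard base of $R_P$. In $\LL_{R_P}$, consider the transport from $\Omega_{s_\beta C}\cap D_{s_\beta\Sigma}$ through the gate to $\Omega_C\cap D_\Sigma$. It crosses the real wall of $\beta$ where $\im x(\beta)<0$, so it equals $T_\beta\circ s_\beta$. As $T_\beta$ commutes with $\kappa$, the maps $\kappa_P$ are compatible with \eqref{gate}. Their images generate, so this property determines \eqref{gate}. In particular, the gluing does not depend on the choice of $\beta$.

(II) \emph{Codimension two.} Let $z\in E_\iota^\circ$, with $\im z$ in a face $P$ of codimension $2$. Then $z\in D_\Sigma$ for a base $\Sigma$ of $R_P$. Choose an alcove $C$ for which $\Sigma$ is standard, so that $P=P_{ij}$ and $\alpha_i,\alpha_j\in\Sigma$.

Go around $z$ from $C$ to the opposite alcove. Each step leaves an alcove $wC$ through the wall of a root $\beta=w\alpha_i$ or $w\alpha_j$ in $\Pi(wC)$. This root is a non-negative combination of $\alpha_i$ and $\alpha_j$. Thus $\re x(\beta)$ is positive on $D_\Sigma$ and vanishes at a point of its closure. So $\beta$ belongs to the base of the gate being crossed. By \eqref{gate}, the two ways around give $T_{\alpha_i}T_{\alpha_j}\cdots$ and $T_{\alpha_j}T_{\alpha_i}\cdots$, composed with the same relabelling. They agree by Proposition \ref{braid}.

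By (E), we obtain a local system $\LL_\iota$ on $E_\iota^\circ$. For each face $P$ of codimension at most $2$, we also obtain a homomorphism $\kappa_P:\LL_{R_P}\to\LL_\iota$ over $\Omega_P$.

(III) \emph{Root vectors.} At $y\in H_\alpha^\circ$ with $\im y\in P$ of codimension at most $2$, define $e_\alpha,f_\alpha$ by means of $\kappa_P$. To see that they are locally constant in $y$, we must compare $\kappa_{P_{ij}}$ and $\kappa_{P_i}$ on the root vectors of $R_i$.

A shortest root of $R_i$ lies in $\Pi_i(C)$ for one of the two alcoves $C$ at $P_i$. Both maps then send the values on $C$ of its root vectors to the generators of $\U_C$. A long root in type $A_2^{(2)}$ forms a base of $R_i$ with a shortest root, and Lemma \ref{long} applies. The remaining points of $H_\alpha^\circ$ have codimension at least $2$, so the sections extend by (E).

Let $y$ be generic in a stratum with $R_y$ of rank at most $2$. Then $\im y$ lies in a face $P$ whose codimension is this rank. The real walls of $R_P$ through $y$ are exactly those of $R_y$. So, near $y$, bases of $R_y$ extend to bases of $R_P$. These inclusions give a homomorphism $\LL_{R_y}\to\LL_{R_P}$ preserving root vectors. Composing with $\kappa_P$ proves (L). Hence $\LL_\iota$ is a quantum system.

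(IV) \emph{The universal property.} Let $\A$ be a quantum system. A morphism $\varphi:\LL_\iota\to\A$ must send the generators of $\U_C$ to the $K_\mu$ and the values on $C$ of the root vectors of $\A$. So it is unique. We check that this prescription defines one.

The relations \eqref{K} follow from (L) in ranks $0$ and $1$. The relations (D2) follow from Proposition \ref{aff} and Lemma \ref{drin}. For (D1), let $\beta\in\Pi_i$ and $\gamma\in\Pi_j$, with $i,j$ not adjacent. Choose $y\in H_\beta\cap H_\gamma$ with $\im y\in P_{ij}$. Then $R_y=\{\pm\beta,\pm\gamma\}$, and (L) gives the commutation. Thus $\varphi$ is defined on each $\Omega_C$.

Consider a gate over $P_i$. On generators of index $i$, or of an adjacent index, $\varphi$ is compatible with \eqref{gate} by Proposition \ref{aff}. Now let $j\neq i$ be non-adjacent and let $\gamma\in\Pi_j$. Then \eqref{gate} fixes $e_\gamma$ and $f_\gamma$. Choose $y\in H_\gamma^\circ$ in the closure of the gate, with $\im y\in P_{ij}$. The half-ball at $y$ meets the gate and the regions on both sides. So transport in $\A$ also identifies the two values of $e_\gamma$, and those of $f_\gamma$.

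By (E), $\varphi$ extends to $E_\iota^\circ$. Every $i$ has an adjacent $j$, and $\varphi\kappa_{P_{ij}}$ is the homomorphism of Proposition \ref{aff}. Hence $\varphi$ preserves all root vectors.
\end{proof}

\subsection{Change of marking}

Let $\tilde g$ be an element of the universal cover of $GL_2^+(\R)$, represented by a path $g_t$ from $1$ to $g$. We let $GL_2^+(\R)$ act on $\C=\R^2$. The map $x\mapsto g\circ x$ sends $E_\iota$ to $E_{g\iota}$ and preserves each hyperplane.

For a quantum system $\A$, let $\tilde g_*\A$ be the direct image, with the same $K_\mu$ and the following root vectors. Continue $e_\alpha,f_\alpha$ around $H_\alpha$ so that $x(\alpha)$ follows the direction of $g_t^{-1}(1)$, and then apply $g$. The result is an $\alpha$-section. This operation is compatible with multiplication in the universal cover.

\begin{lemma}\label{rot}
The assignment $\A\mapsto\tilde g_*\A$ is an isomorphism from the category of quantum systems on $E_\iota$ to that on $E_{g\iota}$.
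\end{lemma}

\begin{proof}
Only (L) needs to be checked. Let $S=R_y$ and let $V$ be its span. The system $\LL_S$ is pulled back from the complement of the arrangement in $\operatorname{Hom}_\R(V,\C)$. Transport along the paths $g_tx$ in this complement gives an isomorphism $\Psi_{\tilde g}:g_*\LL_S\to\LL_S$. It suffices to show that $\Psi_{\tilde g}$ takes the new root vectors to the original ones.

Let $u$ be a generic point of the hyperplane of $\alpha$. Choose $\ell\in\operatorname{Hom}_\R(V,\R)$ with $\ell(\alpha)=1$. For small $\varepsilon>0$, the square
\[
(s,t)\longmapsto g_s\big(u+\varepsilon g_t^{-1}(1)\ell\big),\qquad0\leqslant s,t\leqslant1,
\]
avoids all hyperplanes. Its side $s=0$ defines the new root vector, and its side $t=1$ defines $\Psi_{\tilde g}$. Its diagonal is the path $g_tu+\varepsilon\ell$. Along this path $e_\alpha$ and $f_\alpha$ are flat, because they are $\alpha$-sections. This proves the claim.
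\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
(a) Choose orientation-preserving $\iota,\iota'$ with $\iota(\delta)>0$ and $\iota'(\delta')>0$. Lift $g=\iota'\iota^{-1}$ to $\tilde g$. By Lemma \ref{rot} and Theorem \ref{init}, both $\tilde g_*\LL_\iota$ and $\LL_{\iota'}$ are initial, so they are isomorphic. Their stalks are $\U_q(R,\delta)$ and $\U_q(R,\delta')$. The isomorphism fixes the $K_\mu$. It preserves weights, since root vectors generate and transport preserves weights.

(b) Identify $N$ with $\C$ by $\iota$. For $\tilde\gamma\in\widetilde\Gamma$, follow $\tilde\gamma_*$ by the relabelling $\operatorname{id}_{F_0}\oplus\gamma$. Relabelling commutes with the functors $\tilde g_*$, so this is an action of $\widetilde\Gamma$ on the category of quantum systems on $E_\iota$. It covers the action $x\mapsto\gamma\circ x$ on $E_\iota\cong\operatorname{Hom}_\R(F_0,\C)$. Since $\LL_\iota$ is initial, we obtain isomorphisms
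\[
\Phi_{\tilde\gamma}:(\LL_\iota)_x\to(\LL_\iota)_{\gamma x},
\]
which are flat in $x$ and multiplicative in $\tilde\gamma$.

Now work with germs at the origin $y_0$ of $\operatorname{Hom}_\R(F_0,\C)$, where the arrangement is that of $R_{y_0}$. Transport along $\gamma_tx$ gives a second multiplicative family $\Psi_{\tilde\gamma}$. Then $a_{\tilde\gamma}=\Psi_{\tilde\gamma}^{-1}\Phi_{\tilde\gamma}$ is an automorphism of the germ of $\LL_\iota$, so it commutes with transport. Therefore $a_{\tilde\gamma\tilde\gamma'}=a_{\tilde\gamma}a_{\tilde\gamma'}$.

The point $y_0$ lies in the closure of $\Omega_C$, so this is an action on $\U_C$. Let $\alpha\in R_{y_0}$. The map $\Phi_{\tilde\gamma}$ takes the continued root vectors of $\alpha$ to $e_\alpha,f_\alpha$ by definition. The map $\Psi_{\tilde\gamma}$ does the same, by the square in Lemma \ref{rot}. So $a_{\tilde\gamma}$ fixes them. Its action on weights and on the $K_\mu$ is that of the relabelling. \qed

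\medskip
\noindent{\bf Proof of Theorem \ref{dual}.}
Complex conjugation preserves $\re x$ and exchanges the two cases of \eqref{glue}. Since $\sigma T_\beta\sigma=T_\beta^{-1}$, it gives an isomorphism from the category of quantum systems on $E_\iota$ to that on $E_{\bar\iota}$. This functor passes to opposite algebras, keeps the root vectors, and replaces $K_\mu$ by $K_{-\mu}$.

Follow it by the rotation through $\pi/2$. The composite covers the map
\[
\rho(x)=\sqrt{-1}\,\bar x,\qquad\rho:E_\iota\to E_{\iota'},
\]
which exchanges real and imaginary parts. Its root vectors are the original ones continued through the quadrant $\re x(\alpha)\geqslant0$, $\im x(\alpha)\geqslant0$. By Theorem \ref{init}, we obtain an anti-isomorphism $\LL_\iota\to\LL_{\iota'}$ covering $\rho$. Its restriction to the non-empty convex set $\Omega_C\cap\rho^{-1}(\Omega_{C'})$ is an anti-isomorphism $\psi:\U\to\U^\vee$ with $\psi(K_\mu)=K_{-\mu}$.

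We have $\rho(\Omega_C)=D_{\Sigma_h}$. For $\alpha\in\Sigma_h$, the element $h(e_\alpha)$ is the section over $\Omega_C$ obtained by continuing $e_\alpha$ through the above quadrant. It therefore corresponds to the section of $\LL_{\iota'}$ over $D_{\Sigma_h}$ given by the root vector $e_\alpha$ on the wall of this chamber. Over $\Omega_{P'}$, this is the image of the generator $e_\alpha\in U_{\Sigma_h}$ under the homomorphism $\LL_\Delta\to\LL_{\iota'}$ of Proposition \ref{aff}.

By Lemma \ref{drin}, that homomorphism restricts to $v^\vee$ on $D_{\Sigma_h}\cap\Omega_{C'}$. Hence $\psi h(e_\alpha)=v^\vee(e_\alpha)$, and likewise for $f_\alpha$. This proves $\psi h=v^\vee\sigma$.

Outside type $A_{2n}^{(2)}$ we also have $\rho^{-1}(\Omega_{C'})=D_{\Sigma_v}$. The inverse of $\psi$ is obtained by the same construction, with $\delta_1$ and $\delta_2$ exchanged. So the same argument gives $\psi^{-1}h^\vee=v\sigma$. \qed

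\medskip
\noindent{\bf Proof of Corollary \ref{tensor}.}
We follow Laurie's idea of using the Drinfeld coproduct in the horizontal direction (\cite{La2}). Identify $U_q(\g_{\rm tor})$ with $\U_q(R,\delta_1)$ by Theorem \ref{main}(a). For an index $i$ of the latter algebra, choose $\beta\in\Pi_i$ and put
\[
x_r^+=e_{\beta+rp_i\delta_1},\qquad x_r^-=f_{\beta-rp_i\delta_1},\qquad c=K_{p_i\delta_1}.
\]
Define $\phi^\pm_{\pm s}$ $(s\geqslant0)$ by \eqref{phi}, with $\phi_0^\pm=K_{\pm\beta}$. The Drinfeld coproduct sends $K_\mu$ to $K_\mu\otimes K_\mu$, and
\[
x_r^+\mapsto x_r^+\otimes1+\sum_{s\geqslant0}c^{r-s}\phi_s^+\otimes x_{r-s}^+,\qquad
x_r^-\mapsto1\otimes x_r^-+\sum_{s\geqslant0}x_{r+s}^-\otimes c^{r+s}\phi_{-s}^-.
\]
For every twisted or untwisted quantum affine algebra, these formulas define a coassociative homomorphism into the completed tensor square in which the degree of the first factor may tend to $+\infty$ (\cite{Da3}).

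The elements $\phi_s^+$ and $x_{r+s}^-$ shift weights by $sp_i\delta_1$ plus a fixed weight. So they kill any given vector of a module in $\mathcal O$ for large $s$. The formulas, and their finite products, therefore act by finite sums on a tensor product of such modules. They satisfy (D2) by the cited result. They satisfy \eqref{K} by homogeneity, and (D1) because each formula involves only one index. Coassociativity makes the usual associator a module map, and the trivial module is a unit.

The character of a tensor product is the product of the characters. A module in $\mathcal O$ is integrable exactly when its character is invariant under the Weyl group of $\g$. This gives the last assertion. \qed

\begin{remark}
The assumption $n\geqslant2$ is needed in Proposition \ref{aff}, since the two simple roots of a rank one affine system do not generate a finite root system. Miki (\cite{M2}) treated type $A_1^{(1)}$ with modified relations. Our method does not settle type $A_2^{(2)}$.
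\end{remark}

\appendix
\section{Appendix: Explicit braid action in type $A_4^{(2)}$}

We prove Lemma \ref{long}. For elements of weights $\mu$ and $\nu$, write $[\![a,b]\!]=ab-q^{(\mu,\nu)}ba$. We claim that, for every $J$,
\begin{equation}\label{A}
[e_\gamma,f_\alpha]=0,\qquad[\![e_\gamma,e_\alpha]\!]=-K_{p\delta-\alpha}f_{\alpha-p\delta}.
\end{equation}
Taking the commutator of the second identity with $f_\alpha$ gives
\[
\frac{1-q^{2(\alpha,\gamma)}}{q_\alpha-q_\alpha^{-1}}\,e_\gamma K_\alpha=-[K_{p\delta-\alpha}f_{\alpha-p\delta},f_\alpha].
\]
Since $(\alpha,\gamma)\neq0$, this is the required expression for $e_\gamma$. The anti-automorphism $e\leftrightarrow f$, $K_\mu\mapsto K_{-\mu}$, $q\mapsto q^{-1}$ commutes with the braid operators, and it gives the expression for $f_\gamma$.

On $\Omega_C$ we have $\im x(\gamma)<0$ and $\im x(p\delta-\alpha)<0$. If $J=\{i\}$, or if $J$ is disconnected, then $\alpha$ and $\gamma$ are both simple. Crossing the real walls of $\gamma$ and then of $s_\gamma\alpha=p\delta-\alpha$ gives, by \eqref{glue},
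\begin{equation}\label{B}
e_{p\delta-\alpha}=[\![e_\gamma,e_\alpha]\!],\qquad f_{\alpha-p\delta}=-K_{\alpha-p\delta}\,e_{p\delta-\alpha}.
\end{equation}
So \eqref{A} holds.

Otherwise $R_J$ has type $A_4^{(2)}$. Take a standard base $\{\alpha,\alpha',\alpha''\}$, listed by increasing length. Then $\alpha'\in\Pi(C)$ and $\gamma=\alpha''+2\alpha'=s_{\alpha'}\alpha''$. Since $\im x(\alpha')>0$ on $\Omega_{P_i}$, rule \eqref{glue} gives
\[
e_\gamma=T_{\alpha'}^{-1}(e_{\alpha''}).
\]
This is a polynomial in $e_{\alpha'}$ and $e_{\alpha''}$, so it commutes with $f_\alpha$.

Inside $\Omega_C$, cross the real walls of $\alpha'$, $\gamma$ and $\alpha'+\alpha''$ in turn. The imaginary parts of these roots are positive, negative and negative. We arrive at a chamber in which $p\delta-\alpha$ is simple, and
\[
e_{p\delta-\alpha}=T_{\alpha'}^{-1}T_{\alpha''}T_{\alpha'}(e_\alpha).
\]
Since $e_\alpha$ commutes with $e_{\alpha''}$, we have
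\[
T_{\alpha''}T_{\alpha'}(e_\alpha)=[\![\,[\![e_{\alpha''},e_{\alpha'}]\!],e_\alpha]\!]=[\![e_{\alpha''},[\![e_{\alpha'},e_\alpha]\!]\,]\!]=[\![e_{\alpha''},T_{\alpha'}(e_\alpha)]\!].
\]
Applying $T_{\alpha'}^{-1}$ gives the first identity of \eqref{B}. The second follows by crossing the wall of $p\delta-\alpha$, as before. This proves \eqref{A}. \qed

\end{document}
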